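# Existence thresholds of the ac-driven damped nonlinear Schrödinger equation beyond all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two solitons of the ac-driven damped nonlinear Schrödinger equation merge at a driving strength $h_{\rm thr}(\gamma)$, where $\gamma$ is the damping. Barashenkov and Zemlyanaya found the formal expansion $h_{\rm thr}=(2/\pi)\gamma+0.001667\gamma^3+\dots$. We prove that it converges and evaluate its cubic coefficient in closed form. We then show that $h_{\rm thr}$ is not the threshold for localized states: a bound pair of solitons survives at weaker driving, and a periodic train at weaker driving still. For small $\gamma$, the threshold for *all* localized stationary solutions lies below $h_{\rm thr}$ by $(8/\pi)e^{16/\pi^2}e^{-3\pi/\gamma}$. The threshold for *all* nonconstant bounded ones lies below it by $(8/\pi)e^{-4}\gamma e^{-2\pi/\gamma}$. Both shifts are proved with relative error $O(\gamma)$, with no assumption on the size, symmetry or number of humps of the solution.

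## I. Introduction

The ac-driven damped nonlinear Schrödinger (NLS) equation,

$$
i\Psi_t+\Psi_{xx}+2|\Psi|^2\Psi=-i\gamma\Psi-he^{it},\qquad \gamma>0,\ h\ge0,\tag{1}
$$

describes driven charge-density waves, long Josephson junctions and waves in plasma. In optics it is known as the Lugiato–Lefever equation, the basic model of Kerr frequency combs [1]. Its phase-locked solutions $\Psi=\psi(x)e^{it}$ satisfy

$$
\psi''+2|\psi|^2\psi-\psi=-i\gamma\psi-h. \tag{2}
$$

How weak can the driver be if Eq. (2) is to have a nonconstant bounded solution?

Kaup and Newell [2] found that, to leading order in $\gamma$, two solitons exist for $h>(2/\pi)\gamma$; see also [3]. Numerical continuation [4] confirmed this law so closely that it was conjectured to be exact [5]. Barashenkov and Zemlyanaya [6] showed by a formal singular expansion that the turning point is in fact at $h_{\rm thr}=(2/\pi)\gamma+\mathfrak h_2\gamma^3+\dots$. They obtained $\mathfrak h_2\approx1.667\times10^{-3}$ by numerical quadrature.

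The solitons have oscillatory tails and can therefore form bound states, which were studied asymptotically and numerically in [7,8]. Rigorous existence results for solitons are given in [9,10] and for multisoliton complexes and trains in [11]; Refs. [10,11] also prove stability. These constructions keep $h/\gamma>2/\pi$ fixed as $\gamma\to0$, and so do not reach the turning point. Mandel and Reichel [12] proved a priori bounds and nonexistence results on a circle of fixed length. To our knowledge, [6] has remained the most precise analytic result on the threshold. It concerns the one-soliton branch only.

The purpose of this paper is to find the threshold for all solutions. Call a nonconstant bounded solution of (2) *localized* if $\psi'\to0$ as $|x|\to\infty$. Let $h_{\rm loc}(\gamma)$ be the infimum of the $h$ for which a localized solution exists. Let $h_{\rm bd}(\gamma)$ be the corresponding infimum for nonconstant bounded solutions on the line. We shall prove that, as $\gamma\to0$,

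$$
h_{\rm loc}=h_{\rm thr}-\delta_{\rm loc}\,[1+O(\gamma)],\qquad \delta_{\rm loc}=\frac8\pi\,e^{16/\pi^2}e^{-3\pi/\gamma},\tag{3}
$$

$$
h_{\rm bd}=h_{\rm thr}-\delta_{\rm bd}\,[1+O(\gamma)],\qquad \delta_{\rm bd}=\frac{8}{\pi e^4}\,\gamma\, e^{-2\pi/\gamma}.\tag{4}
$$

We also prove that the series for $h_{\rm thr}$ converges. Thus the three thresholds share one convergent power series, and only one of them equals its sum.

No expansion in powers of $\gamma$ can detect (3) or (4). The general theory of coalescing homoclinic orbits in reversible systems [13,14] does not give them either. It is local, and it treats a fixed nondegenerate saddle or saddle-focus, whereas here the period of the tail oscillations diverges as $\gamma\to0$. We therefore combine a global argument, which decomposes every bounded solution into separated humps, with a gluing construction in the spirit of Lin [15] that is uniform in $\gamma$.

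The paper is organized as follows. Section II constructs the turning point and Sec. III evaluates $\mathfrak h_2$. Section IV computes the interaction of two humps. Section V contains the global argument, and Sec. VI completes the proof of (3) and (4). Section VII offers some remarks and a summary.

## II. Convergent expansion at the turning point

Time will not appear again, and we write

$$
s=\operatorname{sech}x,\quad t=\tanh x,\quad a=2/\pi,\quad n_\alpha=ie^{i\alpha},\quad h=\mathfrak h\gamma,\quad 0\le\mathfrak h\le1 .
$$

We identify $\psi=u+iv$ with the vector $(u,v)$ and put $f\cdot g=\operatorname{Re}(\bar fg)$. The positive constants $c,C$, and those implied by $O(\cdot)$, do not depend on $\gamma$, $\mathfrak h$, or the phases and positions of humps.

The flux $J=uv'-vu'$ and the energy $H=|\psi'|^2+|\psi|^4-|\psi|^2+2hu$ of a solution of (2) obey

$$
J'=-\gamma(|\psi|^2-\mathfrak hv),\qquad H'=-2\gamma J. \tag{5}
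$$

For small $\gamma$ there is a constant solution $\psi_\infty=h+O(\gamma^2)$. By the contraction principle it is the only solution that is uniformly small on the line.

If $|\psi|$ has a maximum at $x=0$ and $\psi(0)$ points along $n_\alpha$, then

$$
B_\alpha\psi\equiv\big(in_\alpha\cdot\psi(0),\ n_\alpha\cdot\psi'(0)\big)=0. \tag{6}
$$

Consider (2) and (6) on $x\ge0$. For $\gamma=0$ there is the solution $n_\alpha s$. Linearization about it gives the operators

$$
L_0=-\partial_x^2+1-2s^2,\qquad L_1=-\partial_x^2+1-6s^2 .
$$

Here $L_0$ acts on the component along $in_\alpha$ with the Dirichlet condition, and $L_1$ on the component along $n_\alpha$ with the Neumann condition. Their decaying null solutions, $s$ and $s'$, violate these conditions. Both problems therefore have Green's functions of size $O(e^{-|x-x'|})$. They are uniquely solvable, with inhomogeneous data, both among bounded functions and among functions of size $O(e^{-\nu x})$. We fix $\nu=0.9$.

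The analytic implicit function theorem now gives a solution $\Psi_\alpha$ of (2), (6) for all $\alpha$ and all small $\gamma$. It is analytic in $(\alpha,\gamma,\mathfrak h)$, and $\Psi_\alpha-\psi_\infty=O(e^{-\nu x})$ together with its derivatives. It is the only solution within a fixed uniform distance $\epsilon_0$ of $n_\alpha s$. All this remains true for complex $\gamma$ in a fixed disc, if $u,v$ are allowed to be complex, $|\psi|^2$ is read as $u^2+v^2$, and $i$ as a rotation matrix.

Write $\Psi_\alpha(0)=r_\alpha n_\alpha$ and $\Psi'_\alpha(0)=p_\alpha\, in_\alpha$. By (5), the flux at the origin is

$$
d(\alpha)=r_\alpha p_\alpha=\gamma D,\qquad D=\int_0^\infty(|\Psi_\alpha|^2-\mathfrak h\operatorname{Im}\Psi_\alpha)\,dx=1-\frac\pi2\,\mathfrak h\cos\alpha+O(\gamma). \tag{7}
$$

The function $D(\alpha,\gamma,\mathfrak h)$ is analytic. By uniqueness, a one-hump soliton close to $n_\alpha s$ and centred at the origin must be $\Psi_\alpha(|x|)$. This function is smooth exactly when $D=0$.

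At $(\alpha,\gamma,\mathfrak h)=(0,0,a)$ we have $D=D_\alpha=0$, $D_{\alpha\alpha}=1$ and $D_{\mathfrak h}=-\pi/2$. Hence the equations $D=D_\alpha=0$ determine analytic functions $\alpha_*(\gamma)$ and $\mathfrak h_*(\gamma)$. The problem is invariant under

$$
(u,v,\alpha,\gamma,\mathfrak h)\mapsto(-u,v,-\alpha,-\gamma,\mathfrak h), \tag{8}
$$

so $\alpha_*$ is odd and $\mathfrak h_*$ is even. We obtain the *convergent* series

$$
h_{\rm thr}\equiv\gamma\mathfrak h_*(\gamma)=a\gamma+\mathfrak h_2\gamma^3+\mathfrak h_4\gamma^5+\dots. \tag{9}
$$

At $\mathfrak h=\mathfrak h_*$, the function $D$ is $O(\gamma)$-close to $1-\cos\alpha$ in $C^2$ and has a double zero at $\alpha_*$. Also, $D_{\mathfrak h}=-\frac\pi2\cos\alpha+O(\gamma)$. Thus $D$ has exactly two zeros for $\mathfrak h_*<\mathfrak h\le1$. On the other side of the turning point, where

$$
\delta\equiv h_{\rm thr}-h\ge0,
$$

the same facts give

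$$
d(\alpha)\ge c\,(\delta+\gamma|\alpha-\alpha_*|^2)\quad\text{for all }\alpha, \tag{10}
$$

$$
d(\alpha)=\Big[\frac\pi2\delta+\frac\gamma2(\alpha-\alpha_*)^2\Big][1+O(\gamma)]\quad\text{for }|\alpha-\alpha_*|\le\gamma. \tag{11}
$$

Distances between phases are measured on the circle. For $|\alpha|\ge1$, the bound (10) follows directly from (7).

## III. The cubic coefficient in closed form

Near $\alpha=\gamma=0$, solve $D=0$ for $\mathfrak h$ and put $\alpha=A\gamma$. By (8),

$$
\mathfrak h=a+q(A)\gamma^2+\dots,\qquad u=\gamma U+\gamma^3u_3+\dots,\qquad v=s+\gamma^2v_2+\dots,
$$

with bounded even coefficients, and $\mathfrak h_2=\min_Aq(A)$. This justifies the expansion of [6], in the form attributed there to Pelinovsky. We follow [6] as far as Eq. (12). The coefficients satisfy

$$
L_0U=a-s,\qquad L_1v_2=U+2sU^2,\qquad L_0u_3=2U^3+(4sU-1)v_2+q .
$$

Put $W=a(1-2s^2)+(xs)'$. Then $L_1W=a-2s$, and so $L_1(W-U)=s(4sU-1)$. Multiplying the equation for $u_3$ by $s$ and eliminating $v_2$, we get

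$$
\pi q=2\int_0^\infty\big[U^2-W(U+2sU^2)\big]dx. \tag{12}
$$

To evaluate this integral, let $\phi=2\arctan e^{-x}$, so that $\phi'=-s$, and define

$$
m=\frac{t-1+a\phi}{s},\qquad Y=x+a\int_x^\infty\phi\,dx',\qquad y=k-\frac Y2 .
$$

The function $m$ is odd and $Y$ is even. The general even solution of $L_0U=a-s$ is

$$
U=\tfrac12(a+tm)+sy ,
$$

as one sees from the relations

$$
m'=tm+s-a,\qquad y'=\tfrac12(sm-t),\qquad U'=m-tU. \tag{13}
$$

Since $U(0)=-A$, we may minimize over the constant $k$ in place of $A$. As $x\to\infty$ we have $m=a-s/2+O(s^2)$, whence

$$
U=a+2e^{-x}(\kappa-x/2)+O(e^{-2x}),\qquad \kappa=k-\tfrac14. \tag{14}
$$

The integrand in (12) is $I_1+aI_2$, where

$$
I_1=U^2-(xs)'(U+2sU^2),\qquad I_2=(2s^2-1)(U+2sU^2).
$$

Differentiation, using (13) and $t^2=1-s^2$, verifies the identities

$$
\begin{aligned}
I_1&=\Phi_1'+\tfrac32m^2+xsm,\\
m^2&=(\tfrac12tm^2+am)'+\tfrac12s^2m^2-stm-as+a^2,\\
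I_2&=\Phi_2'+\tfrac12s(y^2-y)-\tfrac{13}4a\,stm+\tfrac12s+\tfrac{13}4s^3+\tfrac14a-3as^2+\tfrac12a^2(s^3-s),
\end{aligned}\tag{15}
$$

with

$$
\begin{aligned}
\Phi_1={}&-\tfrac12(t+xs^2)U^2+[x(tm-a)-m]U-\tfrac12xm^2,\\
\Phi_2={}&(\tfrac12s+s^3)t\,y^2+\big[(\tfrac52s^2-s^4)m+at(s^2+\tfrac52)\big]y\\
&-\tfrac12(s+\tfrac12s^3)t\,m^2-\tfrac12(1+\tfrac{13}2s^2+as^3)m .
\end{aligned}
$$

Both functions vanish at $x=0$. At infinity, $\Phi_1=-\frac12a^2(x+3)+o(1)$ and $\Phi_2=\frac52a(k-\frac x2)-\frac a2+o(1)$.

In the rest of this section, integrals without limits are over $(0,\infty)$, and $G$ is Catalan's constant. Since $s=\sin\phi$ and $t=\cos\phi$, the following integrals are classical:

$$
\int\phi=2G,\qquad\int\phi^2=2\pi G-\tfrac72\zeta(3),\qquad\int t\phi=\tfrac\pi2\ln2,\qquad\int x\phi=\tfrac{\pi^3}{16}.
$$

With $sm=t-1+a\phi$ they yield

$$
\int xsm=\tfrac{\pi^2}{12},\qquad\int stm=2\ln2-1,\qquad\int s^2m^2=4\ln2-1-\tfrac72a^2\zeta(3).
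$$

Integrating (15), we then find

$$
\begin{aligned}
\int(m^2-a^2)&=\tfrac32a^2-\tfrac12-\tfrac74a^2\zeta(3),\\
\int(I_1-a^2)&=\tfrac34a^2-\tfrac34-\tfrac{21}8a^2\zeta(3)+\tfrac{\pi^2}{12},\\
\int(aI_2+a^2)&=\tfrac52a^2k+\tfrac12\langle y^2-y\rangle-\tfrac{13}2a^2\ln2-\tfrac12a^2+\tfrac{17}8 .
\end{aligned}
$$

Here $\langle f\rangle=a\int sf$, so that $\langle1\rangle=1$. Since $k=\langle y\rangle+\frac12\langle Y\rangle$, the minimum of $q$ is reached at $\langle y\rangle=\frac12(1-5a^2)$. Therefore

$$
\pi\mathfrak h_2=\tfrac52+\tfrac{\pi^2}6+a^2\big[3-\tfrac{21}4\zeta(3)-13\ln2\big]+\tfrac14\langle Y^2\rangle-\tfrac14\big(\langle Y\rangle-5a^2\big)^2. \tag{16}
$$

It remains to find the two averages. Using $Y(0)=2aG$ and $Y'=1-a\phi$, one integration by parts gives $\langle Y\rangle=\frac72a^2\zeta(3)$.

For $\langle Y^2\rangle$, continue $Y$ into the strip $0\le\operatorname{Im}x\le\pi/2$. From $Y''=as$ and $Y'(0)=0$,

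$$
Y(i\pi/2)=2aG-a\int_0^{\pi/2}\frac{\pi/2-\eta}{\cos\eta}\,d\eta=0.
$$

Hence, for $x>0$,

$$
s\big(x+\tfrac{i\pi}2\big)=\frac{-i}{\sinh x},\qquad Y\big(x+\tfrac{i\pi}2\big)=x+iaV,\qquad V=\frac{\pi^2}4-2\sum_{l=1,3,5,\dots}\frac{e^{-lx}}{l^2}.
$$

The function $sY^2$ is continuous in the closed strip and decays exponentially along it. Shifting the contour in $\int_{-\infty}^\infty sY^2dx$ to the upper edge and expanding $1/\sinh x$ in exponentials, we obtain

$$
\langle Y^2\rangle=2a^2\int\frac{xV}{\sinh x}=\frac{\pi^2}2-2a^2\sigma,\qquad \sigma=\sum_{n=1}^\infty\frac1{n^2}\sum_{l=1}^n\frac1{(2l-1)^2}.
$$

Substitution into (16) gives

$$
\mathfrak h_2=\frac{7\pi}{24}+\frac5{2\pi}+\frac{12-21\zeta(3)-52\ln2-2\sigma}{\pi^3}-\frac{[10-7\zeta(3)]^2}{\pi^5}. \tag{17}
$$

The constant $\sigma$ is an Euler sum. Separating even and odd terms gives $\sigma=\frac{49}{16}\zeta(4)-2\sum_{1\le l\le n}(-1)^{n-1}(ln)^{-2}$. The known value of this alternating sum [16] turns it into

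$$
\sigma=\tfrac{151}{1440}\pi^4-8\operatorname{Li}_4(\tfrac12)-7\zeta(3)\ln2+\tfrac13\pi^2\ln^22-\tfrac13\ln^42\approx1.7458586 .
$$

With tabulated constants, (17) gives $\mathfrak h_2\approx1.66726\times10^{-3}$, in agreement with the quadrature of [6].

## IV. Interaction of two distant humps

Consider (2) on $[0,z]$, with $B_\alpha\psi=0$ at the left end and $B_\beta[\psi(z-\cdot)]=0$ at the right end. We assume $z\ge z_*$, where $z_*$ is a large constant.

At $\gamma=0$, the linearization of this problem about $n_\alpha s(x)+n_\beta s(z-x)$ has an inverse bounded in the uniform norm, independently of $z,\alpha,\beta$. Otherwise there would be approximate null functions of unit norm with $z\to\infty$. Centre them where their modulus is largest and pass to a limit. The result is a nonzero bounded solution either of $w''=w$ on the line or of the homogeneous half-line problem of Sec. II, and neither exists. The Fredholm alternative then gives surjectivity.

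The function $\Psi_\alpha(x)+\Psi_\beta(z-x)-\psi_\infty$ satisfies the equation and the boundary conditions up to $O(e^{-\nu z})$. By the contraction principle there is an exact solution

$$
\psi=\Psi_\alpha(x)+\Psi_\beta(z-x)-\psi_\infty+O(e^{-\nu z})\quad\text{in }C^2[0,z]. \tag{18}
$$

After decreasing $\epsilon_0$ if necessary, it is the only one within $\epsilon_0$ of $n_\alpha s(x)+n_\beta s(z-x)$. It is continuous in all parameters, and analytic in $\gamma$ on a complex disc independent of $z$.

We need the changes that the right hump causes in the height and the flux of the left one:

$$
F(\alpha,\beta,z)=n_\alpha\cdot\psi(0)-r_\alpha,\qquad S(\alpha,\beta,z)=J(0)-d(\alpha). \tag{19}
$$

The equation linearized about $\Psi_\alpha$ is $w''=\mathcal Aw$, where

$$
\mathcal Aw=(1-i\gamma-4|\Psi_\alpha|^2)w-2\Psi_\alpha^2\bar w .
$$

Transposition of this $2\times2$ matrix changes $-i\gamma$ to $i\gamma$. Let $\chi_F$ and $\chi_S$ be the solutions of $\chi''=\mathcal A^T\chi$ that are $O(e^{-\nu x})$ and satisfy

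$$
B_\alpha\chi_F=(0,-1),\qquad B_\alpha\chi_S=(r_\alpha,-p_\alpha).
$$

By the invertibility established in Sec. II, they exist and are analytic in the parameters.

Let $\Lambda$ be the square root of $\mathcal A(\infty)$ close to the identity. Then

$$
\Psi_\alpha-\psi_\infty=e^{-\Lambda x}b(\alpha)+O(e^{-2\nu x}),\qquad \chi_{F,S}=e^{-\Lambda^Tx}b_{F,S}(\alpha)+O(e^{-2\nu x}), \tag{20}
$$

with analytic vectors $b,b_F,b_S$, and these formulas may be differentiated in $x$. Indeed, $f=\Psi_\alpha-\psi_\infty$ obeys $f''-\Lambda^2f=g$ with $g=O(e^{-2\nu x})$. Subtracting $\int_x^\infty\Lambda^{-1}\sinh[\Lambda(x'-x)]g(x')dx'$ leaves a decaying homogeneous solution. The same argument applies to $\chi_{F,S}$.

Now put $w=\psi-\Psi_\alpha$. On $[0,z/2]$ we have $w=O(e^{-\nu(z-x)})$ and $w''-\mathcal Aw=O(|w|^2)$. The Wronskian $\chi\cdot w'-\chi'\cdot w$ therefore changes by $O(e^{-3\nu z/2})$ over this interval. At $x=0$ it equals $F$ for $\chi=\chi_F$, and $S+O(e^{-2\nu z})$ for $\chi=\chi_S$. Evaluating it at $x=z/2$ by (18) and (20), we find

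$$
\begin{aligned}
F&=2b_F(\alpha)\cdot\Lambda e^{-\Lambda z}b(\beta)+O(e^{-4z/3}),\\
S&=2b_S(\alpha)\cdot\Lambda e^{-\Lambda z}b(\beta)+O(e^{-4z/3}).
\end{aligned}\tag{21}
$$

Estimates (20) and (21) are uniform in complex $\gamma$.

We next compute the ingredients of (21). At $\gamma=0$ we have $\chi_F=n_\alpha s'$ and $\chi_S=in_\alpha s$, so

$$
b=2n_\alpha,\qquad b_F=-2n_\alpha,\qquad b_S=2in_\alpha. \tag{22}
$$

The first-order corrections are needed only at $\alpha=0$, $\mathfrak h=a$. There $\Psi_0=is+\gamma U+O(\gamma^2)$, with $k$ fixed by $U(0)=0$. Thus $r_0=1+O(\gamma^2)$ and $p_0=O(\gamma^2)$. To first order, the equations for $\chi=f+ig$ are

$$
L_0f=\gamma(4sU+1)g,\qquad L_1g=\gamma(4sU-1)f.
$$

We have $L_0U'=(4sU-1)s'$, $L_0(xs)=-2s'$ and $L_1(W-U)=(4sU-1)s$. Hence

$$
\chi_F=is'+\gamma(U'-xs)+O(\gamma^2),\qquad \chi_S=-s-i\gamma(W-U)+O(\gamma^2),
$$

and these expressions satisfy the boundary conditions.

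By Cauchy's estimate we may differentiate (20) in $\gamma$. Using $\Lambda=1-i\gamma/2+O(\gamma^2)$ and (14), we read off the corrections to (22). For $\alpha=O(\gamma)$ and $\mathfrak h=a+O(\gamma)$, the result is

$$
b=2n_{\alpha-\gamma\kappa},\qquad b_F=-2n_{\alpha-\gamma(\kappa+1/2)},\qquad b_S=2in_{\alpha-\gamma(\kappa-1)}, \tag{23}
$$

up to $O(\gamma^2)$.

For real $\gamma>0$, write $\mathcal A(\infty)=1-4|\psi_\infty|^2-\omega K$, where

$$
\omega=(\gamma^2-4|\psi_\infty|^4)^{1/2},\qquad Kw=\omega^{-1}(i\gamma w+2\psi_\infty^2\bar w)=iw+2\mathfrak h^2\gamma\bar w+O(\gamma^2)|w| .
$$

One checks that $K^2=-1$. Consequently $\Lambda=\lambda-[\gamma/2+O(\gamma^3)]K$ with a real $\lambda=1+O(\gamma^2)$. By (21),

$$
|F|+|S|\le Ce^{-\lambda z}\qquad(z\ge z_*). \tag{24}
$$

For $z\le12/\gamma$ we have $e^{-\lambda z}=e^{-z}[1+O(\gamma)]$ and

$$
\Lambda e^{-\Lambda z}w=e^{-\lambda z}\big[e^{i\vartheta}w+2\mathfrak h^2\gamma\sin\vartheta\;\bar w+O(\gamma^2)|w|\big],\qquad\vartheta=\tfrac\gamma2(z-1). \tag{25}
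$$

Two sets of formulas follow. For arbitrary phases and $z_*\le z\le12/\gamma$, Eqs. (21), (22) and (25) give

$$
F=-8e^{-z}\big[\cos(\beta-\alpha+\tfrac12\gamma z)+O(\gamma+e^{-z/3})\big], \tag{26}
$$

$$
S(\alpha,\beta,z)+S(\beta,\alpha,z)=16e^{-z}\big[\cos(\beta-\alpha)\sin\tfrac12\gamma z+O(\gamma)\big]. \tag{27}
$$

It is essential that (27) contains no error term $e^{-z/3}$. At $\gamma=0$ its left-hand side is $J(0)-J(z)=0$, and the two leading terms from (21) also cancel. The sum of the two remainders thus vanishes at $\gamma=0$ and is $O(e^{-4z/3})$ on a fixed complex disc. By the Schwarz lemma it is $O(\gamma e^{-4z/3})$.

Near the turning point we can do better. Let

$$
0\le\delta\le\gamma^2,\qquad|\alpha-\alpha_*|\le\gamma,\qquad|\beta-\alpha|\le\gamma^2,\qquad1/\gamma\le z\le12/\gamma .
$$

Insert (23) and (25) into (21). The constant $\kappa$ cancels. The $\bar w$ term adds $-2a^2\gamma\sin\vartheta$ to the cosine in $F$, and only $O(\gamma^2)$ to the sine in $S$. We obtain

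$$
F=-8e^{-\lambda z}\big[\cos\tfrac\gamma2(z+4a^2)+O(\gamma^2)\big],\qquad S=8e^{-\lambda z}\big[\sin\tfrac\gamma2(z-3)+O(\gamma^2)\big]. \tag{28}
$$

## V. A global viewpoint

We now show that for small $\gamma$ and $0\le h\le h_{\rm thr}$, every nonconstant bounded solution consists of the pieces constructed above. The reason is that, by (5),

$$
H''=2\gamma^2(|\psi|^2-\mathfrak hv), \tag{29}
$$

and the right-hand side is, to leading order, nonnegative on average.

**The unperturbed orbits.** Let $\gamma=h=0$. Then $H$ and $J$ are conserved, and the only solutions with $H=J=0$ are $0$ and $n_\alpha s(x-x_0)$. For these, the mean of $|\psi|^2-a|\psi|$ over the line is zero. *For every other solution this mean is strictly positive.*

To prove this, note that $\rho=|\psi|^2$ satisfies

$$
\rho'^2=4(-\rho^3+\rho^2+H\rho-J^2)=4(\rho_3-\rho)(\rho-\rho_2)(\rho-\rho_1),
$$

where $\rho_1\le0\le\rho_2\le\rho_3$ and $\rho_1+\rho_2+\rho_3=1$. Since $(H,J)\ne(0,0)$, we have $\rho_1<\rho_2$. If $\rho_2=\rho_3$, then $\rho\equiv\rho_3\ge\frac12>a^2$ and we are done.

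Otherwise $\rho$ oscillates periodically between $\rho_2$ and $\rho_3$. Put $\rho=\rho_3\cos^2\tau+\rho_2\sin^2\tau$, so that $dx=d\tau/\sqrt{\rho-\rho_1}$. The integral of $|\psi|^2-a|\psi|$ over a half-period is

$$
\int_0^{\pi/2}(\sqrt\rho-a)\sqrt{\frac\rho{\rho-\rho_1}}\,d\tau\ \ge\ \frac2\pi\Big(\int_0^{\pi/2}\sqrt\rho\,d\tau-1\Big)\int_0^{\pi/2}\sqrt{\frac\rho{\rho-\rho_1}}\,d\tau .
$$

This is Chebyshev's inequality, which applies because both factors are nondecreasing in $\rho$. By the Cauchy–Schwarz inequality,

$$
\int_0^{\pi/2}\sqrt\rho\,d\tau\ge\int_0^{\pi/2}\frac{\rho_3\cos\tau+\rho_2\sin\tau}{\sqrt{\rho_2+\rho_3}}\,d\tau=\sqrt{1-\rho_1}\ge1 .
$$

The first inequality is strict if $\rho_2>0$, and the last if $\rho_1<0$. The assertion follows.

**A uniform bound.** Let $\psi_n$ be bounded solutions of (2) with $\gamma_n\to0$ and $0\le\mathfrak h_n\le\mathfrak h_*(\gamma_n)$. Each $\psi_n'$ is bounded as well, by the equation.

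Suppose that $M_n^4=\sup H_n\to\infty$ along a subsequence. Replacing $\psi_n$ by a limit of its translates, we may assume that the supremum is attained at $x=0$. Then $H_n(X)+H_n(-X)-2H_n(0)\le0$, and (29) gives

$$
\int_{-X}^X(X-|x|)(|\psi_n|^2-\mathfrak h_nv_n)\,dx\le0\qquad(X>0).
$$

The functions $M_n^{-1}\psi_n(\xi/M_n)$ and their derivatives are uniformly bounded, because $H_n\le M_n^4$. By the equation, a subsequence converges in $C^1_{\rm loc}$ to a function $f$ with $|f'(0)|^2+|f(0)|^4=1$. But the last inequality with $X=1/M_n$ gives $\int_{-1}^1(1-|\xi|)|f|^2d\xi\le0$, a contradiction. Hence $H_n$ is uniformly bounded above, and $\psi_n,\psi_n'$ are uniformly bounded.

**Averaging.** Choose arbitrary points $x_n$ and put $\mathcal H_n(\xi)=H_n(x_n+\xi/\gamma_n)$. By (5) and (29), these functions are bounded in $C^2$, and

$$
\mathcal H_n'=-2J_n,\qquad \mathcal H_n''\ge2(|\psi_n|^2-a|\psi_n|)-O(\gamma_n^2).
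$$

A subsequence converges in $C^1_{\rm loc}$ to a bounded function $\mathcal H$.

Fix $\xi_1<\xi_2$ and consider the distribution of $(\psi_n,\psi_n')$ over the corresponding $x$-interval. Along a further subsequence it converges to a probability measure $\mu$. The length of the interval tends to infinity, so $\mu$ is invariant under the unperturbed flow. By invariance, $\int(|\psi|^2-a|\psi|)d\mu$ is the $\mu$-average of the orbit means considered above. Therefore

$$
\mathcal H'(\xi_2)-\mathcal H'(\xi_1)\ge2(\xi_2-\xi_1)\int(|\psi|^2-a|\psi|)\,d\mu\ge0 .
$$

Thus $\mathcal H$ is convex and bounded on the line, and hence constant. The integral then vanishes, so $\mu$ is carried by the set $H=J=0$. As $\mu$ is also carried by the level $H=\mathcal H$, the constant is zero. It follows that $H_n(x_n)\to0$ and $J_n(x_n)\to0$. Since the $x_n$ were arbitrary,

$$
\sup_x\,(|H_n|+|J_n|)\to0 .
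$$

**Decomposition into humps.** Every sequence of translates of the $\psi_n$ now has a subsequence converging in $C^2_{\rm loc}$ to $0$ or to some $n_\alpha s(x-x_0)$. Call a local maximum of $|\psi|$ with $|\psi|>\frac12$ a *peak*, and define its phase $\alpha_j$ by $\psi(x_j)=|\psi(x_j)|n_{\alpha_j}$.

The maximum of $s$ is nondegenerate, so each limiting soliton accounts for exactly one peak. Hence, uniformly as $\gamma\to0$, the distances between peaks tend to infinity. Moreover, $\psi$ approaches $n_{\alpha_j}s(x-x_j)$ at bounded distance from $x_j$, and is small far from all peaks. A solution without peaks is uniformly small and equals $\psi_\infty$. The uniqueness statements of Secs. II and IV give the following conclusion.

*Fix $z_*$. For all sufficiently small $\gamma$ and $0\le h\le h_{\rm thr}$, every nonconstant bounded solution has a nonempty, finite or infinite, sequence of peaks, with gaps $z_j=x_{j+1}-x_j\ge z_*$. Between consecutive peaks it is the solution (18). Beyond a first or last peak it is $\Psi_{\alpha_j}(|x-x_j|)$.*

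Near each peak, $|\psi'|$ attains values close to $\frac12$. A localized solution therefore has finitely many peaks.

## VI. Solutions below the turning point

Let $\psi$ be a nonconstant bounded solution with $\delta>0$, and put $d_j=d(\alpha_j)>0$. Let $F_j^+,S_j^+$ be the functions (19) at $(\alpha_j,\alpha_{j+1},z_j)$, and $F_j^-,S_j^-$ the same functions at $(\alpha_j,\alpha_{j-1},z_{j-1})$. They are set to zero if there is no neighbour on that side. Reflection reverses the sign of $J$, so at each peak

$$
F_j^+=F_j^-,\qquad J(x_j)=d_j+S_j^+=-d_j-S_j^-. \tag{30}
$$

The drop of the flux across a gap is

$$
E_j\equiv J(x_j)-J(x_{j+1})=d_j+d_{j+1}+S_j^++S_{j+1}^-. \tag{31}
$$

Call a gap *short* if $z_j\le6/\gamma$, and *long* otherwise. If $z_*$ has been chosen large enough, then

$$
E_j\ge\tfrac12(d_j+d_{j+1})\qquad\text{for every short gap.} \tag{32}
$$

Indeed, $\gamma z_j/2\le3<\pi$, so $\sin(\gamma z_j/2)\ge c\gamma z_j$. If $\cos(\alpha_{j+1}-\alpha_j)\ge\frac12$, the sum (27) is therefore positive. If not, (10) gives $d_j+d_{j+1}\ge c\gamma$, while (27) is only $O(\gamma z_je^{-z_j})$.

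On a long gap, (24) shows that the terms $S$ are $O(e^{-6/\gamma})$.

**Necessary condition for bounded solutions.** Some gap must have $E_j\le\gamma\delta$. If there are infinitely many peaks, this holds because $J$ is bounded. If there are $N<\infty$ peaks, it holds because $J(x_1)=-d_1<0<d_N=J(x_N)$, which also shows that $N\ge2$.

By (10) and (32), this gap is long. Then $d_j+d_{j+1}\le\gamma\delta+Ce^{-6/\gamma}$. By (10), the quantities $\delta$, $\alpha_j-\alpha_*$ and $\alpha_{j+1}-\alpha_*$ are exponentially small. Equations (11) and (31) now give

$$
\pi\delta\,(1-C\gamma)\le-S_j^+-S_{j+1}^-. \tag{33}
$$

If $z_j>12/\gamma$, the right-hand side is $O(e^{-12/\gamma})$, far smaller than $\delta_{\rm bd}$. Otherwise put $z_j=2\pi/\gamma+3+\tau$. By (28), the right-hand side equals

$$
16e^{-\lambda z_j}\big[\sin\tfrac12\gamma\tau+O(\gamma^2)\big].
$$

On a long gap this can be positive only if $\tau\ge-C\gamma$. It is then at most

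$$
8\gamma e^{-3-2\pi/\gamma}(\tau+C'\gamma)e^{-\tau}(1+C\gamma).
$$

Since $\max\tau e^{-\tau}=e^{-1}$, we conclude that

$$
\delta\le\delta_{\rm bd}(1+C\gamma). \tag{34}
$$

**Periodic trains.** Conversely, take $\beta=\alpha$ and $z=2\pi/\gamma+4$ in (18). For $|\alpha-\alpha_*|\le\gamma$, Eq. (28) gives $S=-\frac\pi2\delta_{\rm bd}[1+O(\gamma)]$.

Let $0\le\delta\le\delta_{\rm bd}(1-C\gamma)$, with $C$ large. By (11), $d+S$ is negative at $\alpha=\alpha_*$ and positive at $\alpha=\alpha_*+\gamma$. It vanishes at some $\alpha$ in between. There $J(0)=J(z)=0$, which together with the boundary conditions means $\psi'(0)=\psi'(z)=0$. Repeated reflection produces a nonconstant periodic solution on the line. Together with (34), this proves (4).

**Necessary condition for localized solutions.** Divide the finitely many peaks into maximal groups connected by short gaps. If $x_j,\dots,x_l$ is such a group, (30) gives

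$$
J(x_j)-J(x_l)=-d_j-d_l+O(e^{-6/\gamma}).
$$

The left-hand side is $E_j+\dots+E_{l-1}$. By (32), every $d_i$ in the group is $O(e^{-6/\gamma})$. Hence $\delta$ and *all* the differences $\alpha_i-\alpha_*$ are exponentially small.

The first peak has no left neighbour, so (30) becomes

$$
F_1^+=0,\qquad 2d_1=-S_1^+. \tag{35}
$$

For large $z_*$, Eq. (26) excludes $z_1\le1/\gamma$. If $z_1>12/\gamma$, then (10) and (24) give $\delta=O(e^{-12/\gamma})$, far smaller than $\delta_{\rm loc}$. In the remaining range, (28) and $F_1^+=0$ leave two possibilities:

$$
z_1=\frac\pi\gamma-4a^2+O(\gamma)\qquad\text{or}\qquad z_1=\frac{3\pi}\gamma-4a^2+O(\gamma).
$$

The first makes $S_1^+$ positive, contradicting (35). The second gives

$$
S_1^+=-8e^{4a^2-3\pi/\gamma}[1+O(\gamma)]=-\pi\delta_{\rm loc}[1+O(\gamma)].
$$

From (11) and (35) we obtain

$$
\delta\le\delta_{\rm loc}(1+C\gamma). \tag{36}
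$$

**Bound pairs.** Conversely, take $\beta=\alpha$ in (18) and consider the rectangle

$$
\alpha_*\le\alpha\le\alpha_*+\gamma,\qquad|z-3\pi/\gamma+4a^2|\le C_1\gamma .
$$

If $C_1$ is large, (28) shows that $F$ has opposite signs on the two sides where $z$ is extreme. Throughout the rectangle, $S=-\pi\delta_{\rm loc}[1+O(\gamma)]$.

Let $0\le\delta\le\delta_{\rm loc}(1-C\gamma)$, with $C$ large. By (11), $2d+S$ is negative on the side $\alpha=\alpha_*$ and positive on the opposite side. The Poincaré–Miranda theorem provides a point at which $F=2d+S=0$.

Extend the corresponding solution by $\Psi_\alpha(-x)$ for $x<0$ and by $\Psi_\alpha(x-z)$ for $x>z$. The condition $F=0$ makes $\psi$ continuous at both junctions. The condition $2d+S=0$ makes $J$, and hence $\psi'$, continuous there. We have obtained a localized solution with two humps. Together with (36), this proves (3).

## VII. Concluding remarks and conclusions

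**1.** Equation (28) explains the two exponents. A neighbour helps a soliton to balance its losses when $S<0$, which first occurs just beyond $z=2\pi/\gamma$. In a periodic train the actions of the two neighbours on a hump cancel, so this separation is allowed. The outermost hump of a finite complex has only one neighbour and must sit at a zero of $F$. At the first zero, near $\pi/\gamma$, the neighbour hinders it. The first helpful zero is near $3\pi/\gamma$.

**2.** The coefficient (17) is positive, and the shifts (3) and (4) are exponentially small. For small $\gamma$, the Kaup–Newell inequality $h>(2/\pi)\gamma$ is therefore necessary for the existence of *any* nonconstant bounded stationary solution.

In the optical normalization $iu_t=-u_{xx}+(\Delta-i)u-|u|^2u+if$, one has $\gamma=1/\Delta$ and $f=\sqrt{2\Delta}\,\mathfrak h$. The threshold pump power for stationary patterns, taken over all cavity lengths, is thus

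$$
f^2=\frac{8\Delta}{\pi^2}+\frac{8\mathfrak h_2}{\pi\Delta}+O(\Delta^{-3}).
$$

**3.** The argument of Sec. V uses compactness and gives no explicit range of $\gamma$. We have not examined the stability of the solutions below the turning point, nor time-dependent solutions of (1) other than phase-locked ones.

**4.** In summary, there are constants $\gamma_0,C>0$ such that the following statements hold for $0<\gamma<\gamma_0$.

**(a)** The two one-hump solitons merge at a nondegenerate turning point $h_{\rm thr}(\gamma)$. It is the sum of the convergent odd series (9), whose cubic coefficient is (17).

**(b)** There is no localized solution for $0\le h<h_{\rm thr}-\delta_{\rm loc}(1+C\gamma)$. For every $h$ between $h_{\rm thr}-\delta_{\rm loc}(1-C\gamma)$ and $h_{\rm thr}$ there is a two-soliton bound state, with separation $3\pi/\gamma-16/\pi^2+O(\gamma)$.

**(c)** There is no nonconstant bounded solution for $0\le h<h_{\rm thr}-\delta_{\rm bd}(1+C\gamma)$. For every $h$ between $h_{\rm thr}-\delta_{\rm bd}(1-C\gamma)$ and $h_{\rm thr}$ there is a periodic soliton train, with spacing $2\pi/\gamma+4$.
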